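# Self-Trapping without a Threshold and Charged Domain Walls in a Topological Mott Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** When interactions open a topological gap, added particles can deform the order that creates it. Simulations at strong coupling have found that this produces polarons and domain walls. Here we prove that both occur at arbitrarily weak repulsion, in the unrestricted Hartree-Fock theory of spinless fermions on the checkerboard lattice. The results hold uniformly in the size of the lattice. Up to a nonzero doping density, every ground state leaves the conduction band empty and breaks translational symmetry, and any fixed number of added particles is exponentially localized. The binding energy remains a finite fraction of the gap as the interactions vanish: the incompressible plateau spans between 49% and 71% of the band gap. We also construct exact self-consistent domain walls between opposite Chern numbers, with two net chiral channels and a charge proportional to their length.

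---

*Introduction.*—Ultracold atoms give direct access to both the topology and the real-space structure of quantum matter [1]. The two are closely tied in the topological Mott insulator (TMI), where repulsion breaks time-reversal symmetry and selects one of two quantum anomalous Hall (QAH) states [2]. On the checkerboard lattice, a quadratic band touching makes this order appear already at weak coupling [3].

Julià-Farré, Müller, Lewenstein, and Dauphin doped this phase in unrestricted Hartree-Fock (UHF) simulations [4]. On $24\times24$ cells, at $V_1=2.5t$ and $V_2=1.5t$, they found self-trapped polarons for one and two added particles, and domain walls for eight. Later simulations recovered these structures with Rydberg-dressed interactions [5], and found a topological stripe on a narrow cylinder with the density matrix renormalization group [6]. Related domains appear in other doped QAH models [7], after quenches [8], and in bilayer graphene [9]. Analytical results exist for different systems: half filling and mixed phases in the Hartree-Fock Hubbard model [10,11], polarons bound by long-range Coulomb polarization [12], and spin polarons in Chern ferromagnets [13]. For the doped TMI, to our knowledge, the evidence has been numerical and restricted to sizable couplings.

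In this Letter, we show that self-trapping in the TMI has no coupling threshold. This contrasts with the usual short-range polaron in two dimensions, which forms only above a critical coupling [14]. Our statements on self-trapping concern all global UHF minimizers, and they extend from one particle to a finite density.

We begin with a stability bound for the insulator at half filling. We then establish self-trapping, bound the energy of many added particles from both sides, and construct charged domain walls. We close with a measurable consequence and the limits of the analysis. The Supplemental Material contains the proofs.

*Model.*—We use the Hamiltonian of Ref. [4] on a torus of $L\times L$ cells. The sites are the points $(x,y)\in(\mathbb Z/2L\mathbb Z)^2$ with both coordinates even (sublattice $A$) or both odd (sublattice $B$), and

$$
\hat H=\sum_{ij}h_{ij}\hat c_i^\dagger\hat c_j+\sum_{\{i,j\}}V_{ij}\big(\hat n_i-\tfrac12\big)\big(\hat n_j-\tfrac12\big). \tag{1}
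$$

Nearest neighbors (NN), at offsets $(\pm1,\pm1)$, have $h_{ij}=-t$ and $V_{ij}=V_1$. Next-to-nearest neighbors (NNN) have $V_{ij}=V_2$. Their hopping at offsets $(\pm2,0)$ is $t/2$ on $A$ and $-t/2$ on $B$, with the signs reversed at $(0,\pm2)$. We set $t=1$. The shifts by $1/2$ fix the origin of the chemical potential.

A Slater determinant is described by the projector $\gamma_{ij}=\langle\hat c_j^\dagger\hat c_i\rangle$. Its doping is $\delta=\operatorname{Tr}\gamma-L^2$, and its energy is

$$
\mathcal E[\gamma]=\operatorname{Tr}h\gamma+I(\gamma-\tfrac12),\qquad 
I(Q)=\sum_{\{i,j\}}V_{ij}\big(Q_{ii}Q_{jj}-|Q_{ij}|^2\big). \tag{2}
$$

The mean-field Hamiltonian $H[\gamma]$ is defined by

$$
\mathcal E[\gamma+Q]=\mathcal E[\gamma]+\operatorname{Tr}H[\gamma]Q+I(Q).
$$

A *ground state* minimizes $\mathcal E$ among all projectors with a given $\delta$. Particle-hole symmetry lets us take $\delta\ge0$.

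Fix any $r\ge0$. There is a $V_*(r)>0$ such that all results below hold for

$$
0<V_1<V_*(r),\qquad 0\le V_2\le rV_1, \tag{3}
$$

and all sufficiently large $L$. The positive constants $K$, $\kappa$, and $n_0$ may depend on the couplings, but not on $L$, $\delta$, or the state.

*The insulator at half filling.*—The two uniform QAH solutions $\gamma_\pm$ have Chern numbers $\pm1$, up to the choice of orientation. Their mean-field Hamiltonians $H_\pm$ contain a mass $\pm m$, with $\ln(1/m)=\pi/V_1+O(1)$. In the notation of Ref. [4], $2m=\Delta_{\rm QAH}=8V_1\xi_{\rm QAH}$. The conduction band starts at an energy $E_{\min}\in[0.99m,m]$.

The preference for QAH order at weak coupling is known [3]. To control doped states we need a quantitative form of it, valid for every Slater determinant. Write $e[\gamma]=\mathcal E[\gamma]-\mathcal E[\gamma_+]$.

**Proposition.** *Every projector $\gamma$ satisfies*

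$$
e[\gamma]\ge0.495\,m|\delta|. \tag{4}
$$

*Moreover, there are signs $\eta_i=\pm$, sharing the translational symmetries of $\gamma$, such that*

$$
\sum_i\big\|(\gamma-\gamma_{\eta_i})|i\rangle\big\|^2+\#\{\langle ij\rangle:\eta_i\ne\eta_j\}\le K\,e[\gamma]. \tag{5}
$$

A low-energy state is therefore a mosaic of the two QAH states, and its energy bounds the total length of its domain walls.

*Self-trapped polarons.*—Let $e_\delta$ be the minimum of $e[\gamma]$ at doping $\delta$. We call a site $i$ a *defect* if $\sum_j|(H[\gamma]-H_\eta)_{ij}|>m/100$ for both signs $\eta$.

**Theorem 1.** *Let $\gamma$ be any ground state with $1\le\delta\le n_0L^2$.*

*(a) One has $e_\delta-e_{\delta-1}\le0.95m$. Every occupied level of $H[\gamma]$ lies at or below $0.95m$.*

*(b) The set of defects is nonempty and has at most $K\delta<L^2$ sites. In particular, $\gamma$ breaks translational symmetry.*

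*(c) For fixed $\delta$ and large $L$, one has $\operatorname{Tr}(\gamma-\gamma_\eta)^2\le K_\delta$ for one sign $\eta$. There is a set $\mathcal S$ of at most $K_\delta$ sites such that every unit vector $\varphi\in\operatorname{Ran}\gamma\cap\operatorname{Ker}\gamma_\eta$ obeys*

$$
\sum_i e^{2\kappa\operatorname{dist}(i,\mathcal S)}|\varphi_i|^2\le K_\delta . \tag{6}
$$

*The constant $K_\delta$ does not depend on $L$.*

The space in (c) consists of the added orbitals, which are occupied in $\gamma$ and empty in the undoped insulator. Its dimension is at least $\delta$.

A heuristic estimate shows why there is no threshold. The band edge is nearly quartic, $E\approx m+2|p|^4/m$, so confining a particle to a radius $R$ costs about $1/(mR^4)$. The stiffness of the mass is set by the density of states and stays finite as $V_1\to0$. Lowering the mass under the particle therefore gains about $1/R^2$. The gain wins at $R\sim m^{-1/2}$, by an amount of order $m$. The mechanism is analogous to the spin bag of Schrieffer, Wen, and Zhang [15].

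*Many added particles.*—Rigid bands would cost at least $E_{\min}$ per particle. The actual UHF cost is substantially lower.

**Theorem 2.** *For $1\le\delta\le n_0L^2$,*

$$
0.49\,m\delta\le e_\delta\le\min\big\{0.95\,m\delta,\ \ 0.71\,m\delta+K\sqrt\delta\big\}. \tag{7}
$$

Particles enter the insulator at the chemical potential $\mu_c=\min_{\delta\ge1}e_\delta/\delta$. By Eqs. (4) and (7), the plateau at half filling has a width $2\mu_c$ between $0.49\Delta_{\rm QAH}$ and $0.71\Delta_{\rm QAH}$ as $L\to\infty$. For smaller $V_*$ these two constants can be taken arbitrarily close to $1/2$ and $1/\sqrt2$.

The constant $1/\sqrt2$ comes from a metallic droplet. The energy balance is that of Clogston and Chandrasekhar [16], familiar from phase separation in doped density waves [11,17]. The lower bound limits what any inhomogeneous structure can gain.

*Linear domain walls.*—Charged walls also persist at arbitrarily weak coupling.

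**Theorem 3.** *Fix $\mu/m\in(0,0.49]$, on which the constants may now depend. For large $L$ there is a projector $\gamma$, invariant under translations along $y$, that solves the full UHF equations*

$$
\mathbf 1(H[\gamma]<\mu)\le\gamma\le\mathbf 1(H[\gamma]\le\mu) \tag{8}
$$

*and has the following properties.*

*(a) The left side of Eq. (5) is at most $KL$. Thus there are at most $K$ straight walls. Each sign occupies at least $L-K$ of the $2L$ columns.*

*(b) Along a subsequence of any sequence $L\to\infty$, suitable translates converge entrywise to a solution $0\le\gamma\le1$ of Eq. (8) on the plane. Its mean field tends to $H_+$ on one side and to $H_-$ on the other. As $k_y$ traverses the Brillouin zone, the net number of branches crossing any energy in the bulk gap is $\pm2$.*

*(c) The doping satisfies $L/K\le\delta\le KL$.*

*Quantum simulation and open questions.*—Theorem 2 compares two quantities that a cold-atom simulator can measure separately: the band gap and the width of the density plateau. At weak coupling, UHF theory confines their ratio to a fixed interval well below one. The gap is exponentially small there, so experiments with Rydberg-dressed atoms [5] would favor larger couplings.

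Our results are theorems about UHF theory, the framework of Ref. [4], and not about the exact many-body ground state. We have not computed $V_*$ and do not claim that it reaches the couplings simulated there. The walls of Theorem 3 are minimizers only within a symmetry class. It remains open whether polarons merge at weak coupling, and whether ring-shaped walls are then ground states.

---

# Supplemental Material

Below, $C$ denotes constants depending at most on $r$ and on fixed trial functions. The symbol $o(1)$ refers to taking $L\to\infty$ first and then $V_1\to0$ under Eq. (3). Operator, Hilbert-Schmidt, and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$. For a function $v$ on the sites, $|v|_2^2=\sum_i|v_i|^2$.

We use three published results.

* **Lieb's variational principle** [18]. For repulsive interactions, any $0\le\gamma\le1$ with integer trace can be replaced by a projector with the same trace and no larger $\mathcal E$.
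* **The Combes-Thomas bound** [19]. Let $H$ be Hermitian, bounded, and of finite range, and let $z$ stay a fixed distance from its spectrum. For small $\kappa$, the operators $e^{\kappa d}(H-z)^{-1}e^{-\kappa d}$ are bounded uniformly over 1-Lipschitz functions $d$ and system sizes.
* **The bulk-edge correspondence** [20]. Restrict a gapped, periodic, finite-range Hamiltonian to a half plane. As the edge momentum goes once around the zone, the spectral flow through any energy in the gap equals the Chern number, with a sign fixed by the orientation of the edge.

## SI. Band structure of the uniform solutions

We Fourier transform with the physical site positions and write $k=(\pi/2,\pi/2)+p$, with $p\in[-\pi/2,\pi/2)^2$. Brackets $\langle\cdot\rangle$ average over the $L^2$ momenta. Put

$$
s_\nu=\sin p_\nu,\quad c_\nu=\cos p_\nu,\quad X=s_x^2,\quad Y=s_y^2,\quad f=c_xc_y .
$$

With Pauli matrices acting on the sublattice index, define

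$$
h_*=-a\,s_xs_y\sigma_1+b(X-Y)\sigma_3,\qquad M=f\sigma_2,\qquad H_\pm=h_*\pm mM .
$$

The bare hopping $h$ is $h_*$ at $(a,b)=(4,2)$. The operator $M$ has entries $\pm i/4$ on NN bonds. The operator $S=|H_\pm|$ has the scalar symbol

$$
E=\sqrt{\varepsilon^2+m^2f^2},\qquad \varepsilon^2=a^2XY+b^2(X-Y)^2 .
$$

The projectors $\gamma_\pm=\frac12(1-S^{-1}H_\pm)$ have density $1/2$ on every site. Projecting them onto NN and NNN bonds shows that $H[\gamma_\pm]=H_\pm$ when

$$
a=4+2V_1a\Big\langle\frac{XY}E\Big\rangle,\qquad 
b=2+2V_2b\Big\langle\frac{(X-Y)^2}E\Big\rangle,\qquad 
1=2V_1\Big\langle\frac{f^2}E\Big\rangle. \tag{S1}
$$

For $(a,b)\in[4,5]\times[2,3]$, the last average decreases in $m$, and its integral limit diverges logarithmically at $m=0$. For large $L$ it therefore determines a continuous function $m(a,b)>0$. The first two right sides map the rectangle into itself when $V_1,V_2\le1/2$. Brouwer's theorem gives a solution, which we fix. It has $a=4+O(V_1)$ and $b=2+O(V_1)$.

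Near $p=0$ one has $\varepsilon\approx2|p|^2$, with density of states $1/2\pi$ per cell. This gives $\ln(1/m)=\pi/V_1+O(1)$. From $\varepsilon\ge2(X+Y)$ and $f^2\ge1-X-Y$ we also obtain

$$
E^2\ge m^2-\frac{m^4}{16},\qquad 
G:=\Big\langle\frac1E\Big\rangle=\frac1{2V_1}+O(1),\qquad 
\Big\langle\frac1{E^2+\omega^2}\Big\rangle\le\frac C{m+|\omega|}. \tag{S2}
$$

The Bloch vector of $H_\pm$ points along the positive third axis at only one point of the zone, $p=(\pi/2,0)$. Its Jacobian there is nonzero and odd in the mass. The Chern numbers are therefore $1$ and $-1$.

Complex conjugation and the mirrors $x\mapsto2c-x$, $c\in\mathbb Z$, preserve $\mathcal E$ and exchange $\gamma_+$ with $\gamma_-$.

Let $U$ be translation by $(1,1)$ followed by a sign change on $B$. It commutes with $S$, and $-U\bar OU^\dagger=O$ for $O=h,h_*,M$. Hence the particle-hole map

$$
\gamma^c=1-U\bar\gamma U^\dagger \tag{S3}
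$$

preserves $\mathcal E$, fixes $\gamma_\pm$, and reverses $\delta$.

## SII. Stability of the insulator

Let $\gamma$ be a projector and $Q=\gamma-\gamma_+$. From $H_+=S(1-2\gamma_+)$ we get $\operatorname{Tr}H_+Q=\operatorname{Tr}SQ^2$, so

$$
e[\gamma]=\sum_i\big\|S^{1/2}Q|i\rangle\big\|^2+I(Q).
$$

This starting point is borrowed from the stability theory of the Dirac vacuum [21].

**Step 1: separating the soft directions.** Define $\zeta_i=2V_1(MQ)_{ii}\in\mathbb C$ and $v_i=Q_{ii}/G\in\mathbb R$. Both are $O(V_1)$. Regard them as multiplication operators, and define $R$ and $\rho\ge0$ by

$$
Q=S^{-1}(M\zeta+v)+R,\qquad 
\rho^2=\operatorname{Tr}R^\dagger SR+\frac{V_1}2\sum_{\langle ij\rangle}(Q_{ii}+Q_{jj})^2. \tag{S4}
$$

Equation (S1) gives $(MR)_{ii}=R_{ii}=0$. The three terms of $Q|i\rangle$ are therefore orthogonal in the scalar product weighted by $S$. We assign half of each bond energy to each endpoint.

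*NN exchange.* Let $P_i$ project onto the four neighbors of $i$. Its range has an orthonormal basis with Fourier transforms $2g$, where $g\in\{f,\ c_xs_y,\ s_xc_y,\ s_xs_y\}$. In this basis $P_iS^{-1}P_i$ is diagonal. So $\frac{V_1}2S^{-1/2}P_iS^{-1/2}$ has the nonzero eigenvalues $2V_1\langle g^2/E\rangle$.

The first eigenvalue equals $1$, with eigenvector $S^{-1/2}M|i\rangle$. The others are at most $V_1$, since $g^2\le E/2$ for them. The exchange thus cancels the $\zeta$ part of $\operatorname{Tr}SQ^2$ exactly and removes at most a fraction $V_1$ of the $R$ part.

*NN direct term.* It equals the second term of $\rho^2$ minus $2V_1\sum_iQ_{ii}^2$. The latter combines with the $v$ part of $\operatorname{Tr}SQ^2$ to give $G(1-2V_1G)|v|_2^2\ge-C|v|_2^2$.

*NNN terms.* Put $z_{ij}=Q_{ii}+Q_{ji}$. Using $Q_{ii}-Q_{jj}=\operatorname{Re}(z_{ij}-z_{ji})$, we find

$$
Q_{ii}Q_{jj}-|Q_{ij}|^2\ge Q_{ii}\operatorname{Re}z_{ij}-\tfrac32|z_{ij}|^2+(i\leftrightarrow j).
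$$

For a bond along $x$, $(S^{-1})_{ii}+(S^{-1})_{ji}=\langle2X/E\rangle\le1$, and likewise along $y$. Hence $|z_{ij}|\le|v_i|+\sqrt2\,\|S^{1/2}R|i\rangle\|$. Also $V_2|Q_{ii}|\le C|v_i|$.

Adding these estimates gives

$$
e[\gamma]\ge(1-CV_1)\rho^2-C|v|_2\big(|v|_2+\rho\big). \tag{S5}
$$

**Step 2: slow variation.** On NN bonds, $|(S^{-1}M)_{ji}|=1/2V_1$ and $|R_{ji}|^2\le G\|S^{1/2}R|i\rangle\|^2$. The identity $Q_{ji}=\bar Q_{ij}$ and the definition of $\rho$ then imply

$$
\sum_{\langle ij\rangle}\big(|\zeta_i-\bar\zeta_j|^2+|v_i+v_j|^2\big)\le CV_1\rho^2. \tag{S6}
$$

**Step 3: the projector condition suppresses $v$.** Set $w=m-2\zeta$ and $Z=h_*+Mw-2v$. The Hermitian unitary $J=1-2\gamma$ is

$$
J=S^{-1}Z-2R=Z^\dagger S^{-1}-2R^\dagger .
$$

Let $Z_i$ be $Z$ with its fields frozen at site $i$: they equal $(w_i,v_i)$ on the sublattice of $i$ and $(\bar w_i,-v_i)$ on the other. This operator is Hermitian and translation invariant. Its square has the scalar symbol

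$$
Z_i^2=E^2+(|w_i|^2-m^2)f^2+4v_i^2\pm2af s_xs_y\operatorname{Im}w_i\mp4b(X-Y)v_i, \tag{S7}
$$

with the upper signs for $i\in A$.

Fix a small $\Lambda>0$, take $V_1\le\Lambda$, and introduce the scalar symbols

$$
F=\frac1{X+Y+\Lambda},\qquad D=(X-Y)F^2,\qquad \ell=\langle(X-Y)FD\rangle .
$$

Here $\ell$ is bounded above and below by multiples of $\ln(1/\Lambda)$. Since $FD$ is odd under $p_x\leftrightarrow p_y$, the vectors $SF|i\rangle$ and $SD|i\rangle$ are orthogonal. So are their images under $J$:

$$
0=(FZZ^\dagger D)_{ii}-2\big(FZR^\dagger SD+FSRZ^\dagger D\big)_{ii}+4(FSRR^\dagger SD)_{ii}. \tag{S8}
$$

We estimate the three terms as sequences in $i$.

* Replacing $Z$ by $Z_i$ turns the first term into $\mp4b\ell v_i$, because only the last term of Eq. (S7) is odd under $p_x\leftrightarrow p_y$. The fields are bounded, and the kernels of $F$ and $D$ decay exponentially at a rate fixed by $\Lambda$. Summing field differences along NN paths and using Eq. (S6), the replacement error has $\ell^2$ norm at most $C_\Lambda\sqrt{V_1}\,\rho$.
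* The second term has $\ell^2$ norm at most $C\sqrt\ell\,\rho$. Indeed, $|(FZR^\dagger SD)_{ii}|\le\|S^{1/2}RZ^\dagger F|i\rangle\|\,\langle ED^2\rangle^{1/2}$, with $\|Z^\dagger F\|\le C$ and $\langle ED^2\rangle\le C\ell$. The same bounds hold with $F$ and $D$ exchanged.
* The third term has $\ell^1$ norm at most $4\|R^\dagger SF\|_2\|R^\dagger SD\|_2\le C_\Lambda\rho^2$.

Multiply the resulting bound on $4b\ell|v_i|$ by $|v_i|\le CV_1$ and sum over $i$:

$$
8\ell\,|v|_2^2\le\big(C\sqrt\ell+C_\Lambda\sqrt{V_1}\big)\rho\,|v|_2+C_\Lambda V_1\rho^2 .
$$

Choosing first $\Lambda$ and then $V_1$ small gives $|v|_2\le o(1)\rho$, uniformly in $\gamma$. By Eq. (S5),

$$
e[\gamma]\ge(1-o(1))\rho^2. \tag{S9}
$$

**Step 4: proof of Eq. (4).** Let a prime denote translation of a field by $(1,1)$. Equations (S3) and (S4) give

$$
\gamma-\gamma^c=S^{-1}M(\zeta-\bar\zeta')+S^{-1}(v+v')+R+U\bar RU^\dagger .
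$$

By Eqs. (S2) and (S6), the first two terms have Hilbert-Schmidt norm at most $C\sqrt{V_1/m}\,\rho$. Each of the last two has norm at most $\rho/\sqrt{E_{\min}}$. Any two projectors satisfy $\|P-P'\|_2^2\ge|\operatorname{Tr}(P-P')|$. Therefore

$$
2|\delta|\le(4+o(1))\rho^2/m,
$$

and Eq. (S9) yields $e[\gamma]\ge(\frac12-o(1))m|\delta|$.

**Step 5: proof of Eq. (5).** Constants may now depend on the couplings. The vectors $J|i\rangle=S^{-1}Z_i|i\rangle-2R|i\rangle$ are orthonormal. For $j=i$ and for $j=i+(2,2)$, this and Eq. (S6) give

$$
\sum_i\big|(S^{-2}Z_i^2-1)_{ji}\big|^2\le K\rho^2 .
$$

Insert Eq. (S7) and use $|v|_2\le\rho$. For $j=i$, the term with $\operatorname{Im}w_i$ averages to zero, so $\sum_i(|w_i|^2-m^2)^2\le K\rho^2$. For $j=i+(2,2)$, that term has a coefficient of modulus $\frac a2\langle\sin^22p_x\sin^22p_y/E^2\rangle>0$, so $\sum_i(\operatorname{Im}w_i)^2\le K\rho^2$.

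Let $\eta_i$ be the sign of $\operatorname{Re}w_i$, taken as $+$ at zero. Then $\sum_i|w_i-m\eta_i|^2\le K\rho^2$. Together with Eq. (S4), this bounds the first term of Eq. (5). Together with Eq. (S6), it bounds the second. ∎

## SIII. Energy of a polaron

**A general upper bound.** Let $W$ be Hermitian and supported on NN bonds. Put $H=H_++W$ and $\Xi=H^2-S^2$. Let $\gamma$ be obtained from $\mathbf 1(H<0)$ by filling or emptying some levels $\lambda_j$ of $H$, and let $Q=\gamma-\gamma_+$. Completing the square in the NN exchange and dropping the negative NNN exchange gives

$$
I(Q)\le\operatorname{Tr}WQ+\frac{\operatorname{Tr}W^2}{2V_1}+CV_1\sum_iQ_{ii}^2 .
$$

Since $\operatorname{Tr}H\gamma=-\frac12\operatorname{Tr}|H|+\sum_j|\lambda_j|$, it follows that

$$
e[\gamma]\le\mathcal V+\sum_j|\lambda_j|+\frac14\operatorname{Tr}W^2\Big(\frac2{V_1}-S^{-1}\Big)+CV_1\sum_iQ_{ii}^2, \tag{S10}
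$$

where $\mathcal V=\frac12\operatorname{Tr}\big(S+\frac12S^{-1}\Xi-|H|\big)$.

Suppose $\|W\|\le\theta E_{\min}$ with $\theta<1$. Then $S^2+s\Xi\ge\beta_s^2S^2$ for $0\le s\le1$, where $\beta_s^2=1-s+s(1-\theta)^2$. The function $\Phi(s)=\operatorname{Tr}\sqrt{S^2+s\Xi}$ obeys

$$
-\Phi''(s)=\int\frac{d\omega}{2\pi}\operatorname{Tr}\big[(S^2+s\Xi+\omega^2)^{-1}\Xi\big]^2
\le\frac1{\beta_s^3}\sum_{p,p'}\frac{\|\Xi(p,p')\|_2^2}{2EE'(E+E')}
\le\frac{\operatorname{Tr}S^{-3}\Xi^2}{4\beta_s^3},
$$

with $E'=E(p')$. Now $\mathcal V=-\frac12\int_0^1(1-s)\Phi''ds$ and $\int_0^1(1-s)\beta_s^{-3}ds=2/(2-\theta)^2$. Hence

$$
\mathcal V\le\frac{\operatorname{Tr}S^{-3}\Xi^2}{4(2-\theta)^2}. \tag{S11}
$$

**The trial state.** On $\mathbb R^2$, take

$$
g(\mathbf x)=-\theta e^{-\alpha|\mathbf x|^2},\qquad 
\phi(\mathbf x)^2=\frac\alpha\pi e^{-\alpha|\mathbf x|^2},\qquad \theta=\frac13,\quad\alpha=\frac16 .
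$$

Our final inequality will be strict. We may therefore replace both functions by nearby real Schwartz functions with compactly supported Fourier transforms, and evaluate the limiting integrals with the Gaussians.

Let $u(\mathbf r)=\sum_qu_qe^{iq\cdot\mathbf r}$ be the periodization of $m\,g(\sqrt{m/2}\,\mathbf r)$, and set $W=\frac12(uM+Mu)$. Then $|u|_2^2\le Cm$, only momenta $|q|\le C\sqrt m$ occur, and

$$
W(p,p-q)=\tfrac12u_q\,[f(p)+f(p-q)]\,\sigma_2,\qquad 
\|\{H_+,W\}(p,p-q)\|\le C|u_q|\big(m+\sqrt m\,|p|\big). \tag{S12}
$$

We estimate the four terms of Eq. (S10) in turn.

*First term.* Rescale $p=\sqrt{m/2}\,\mathbf k$. Then $h_*/m$ tends to $h_0=(k_x^2-k_y^2)\sigma_3-2k_xk_y\sigma_1$, and $\Xi/m^2$ tends to $2g+g^2+\{h_0,g\sigma_2\}$. The anticommutator has the traceless kernel $\hat g(\mathbf q)[h_0(\mathbf k)-h_0(\mathbf k-\mathbf q)]\sigma_2$, of norm $|\hat g(\mathbf q)|\,|\mathbf q|\,|2\mathbf k-\mathbf q|$. Equation (S12) justifies dominated convergence. Using

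$$
\int\frac{d^2k}{(2\pi)^2}\frac1{(1+|\mathbf k|^4)^{3/2}}=\int\frac{d^2k}{(2\pi)^2}\frac{|\mathbf k|^2}{(1+|\mathbf k|^4)^{3/2}}=\frac1{4\pi},
$$

we obtain

$$
\frac1m\operatorname{Tr}S^{-3}\Xi^2\to\frac1{2\pi}\int\big[(2g+g^2)^2+4|\nabla g|^2+(\nabla^2g)^2\big]d^2x .
$$

By Eq. (S11), the limiting upper bound on $\mathcal V/m$ is

$$
\frac{\theta^2}{8(2-\theta)^2}\Big[\frac{2-4\theta/3+\theta^2/4}\alpha+4+4\alpha\Big]=\frac{17}{240}.
$$

*Second term.* Let $\psi$ be the Bloch state at $p=0$ with $\sigma_2=1$, multiplied by the periodized envelope $\phi(\sqrt{m/2}\,\mathbf r)$. Since $h_0$ reverses $\sigma_2$,

$$
\frac{\|H\psi\|^2}{m^2\|\psi\|^2}\to\int\big[(1+g)^2\phi^2+(\nabla^2\phi)^2\big]d^2x=1-\theta+\frac{\theta^2}3+2\alpha^2=\frac{41}{54}.
$$

So $H$ has a normalized eigenvector $\varphi$ with eigenvalue $|\lambda|\le0.872m$. We fill this level if $\lambda>0$ and empty it otherwise. Because $\|W\|<E_{\min}$, the operator $H$ has exactly $L^2$ negative levels, so the resulting state has $\delta=\pm1$.

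*Third term.* By Eq. (S12), it is $L^2\sum_q|u_q|^2$ times a function of $q$. That function vanishes at $q=0$ by Eq. (S1) and has gradient $O(1/V_1)$. The term is therefore $O(m^{3/2}/V_1)=o(m)$.

*Fourth term.* We show that $\sum_iQ_{ii}^2\le Cm$, which makes this term $o(m)$. With $T=(H+i\omega)^{-1}$ and $T_0=(H_++i\omega)^{-1}$,

$$
Q=\int\frac{d\omega}{2\pi}T_0WT_0-\int\frac{d\omega}{2\pi}T_0WTWT_0\pm|\varphi\rangle\langle\varphi| .
$$

The first integral has the kernel $-[W-H_+WH_+/EE']/[2(E+E')]$. Now $H_+WH_+=\{H_+,W\}H_+-WS^2$, and $W$ connects only opposite sublattices. The entries within a sublattice are thus bounded by $C|u_q|(m+\sqrt m|p|)/E^2$, whose average over $p$ is at most $C|u_q|$. By Parseval's identity, the diagonal has $\ell^2$ norm at most $C|u|_2$.

For the second integral, test against a function $\xi$ on the sites. Equation (S2) gives

$$
|\operatorname{Tr}\xi T_0WTWT_0|\le\|\xi T_0\|_2\,\|W\|\,\|T\|\,\|WT_0\|_2\le\frac{Cm\,|\xi|_2|u|_2}{(m+|\omega|)^2}.
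$$

Its diagonal therefore also has $\ell^2$ norm at most $C|u|_2$.

Finally, $\|S\varphi\|\le2m$, so $\sum_i|\varphi_i|^4\le\max_i|\varphi_i|^2\le\langle E^{-2}\rangle\|S\varphi\|^2\le Cm$.

**Conclusion.** We have $17/240+0.872<0.943$. Applying Eq. (S3) if necessary, we obtain a projector $\gamma_++Q_{\rm p}$ with

$$
\operatorname{Tr}Q_{\rm p}=1,\qquad e[\gamma_++Q_{\rm p}]\le0.945m,\qquad\sum_i(1+|i|)\,\big\|Q_{\rm p}|i\rangle\big\|\le K. \tag{S13}
$$

Here $|i|$ is the distance from the origin. The last bound follows from

$$
\mathbf 1(H<0)-\gamma_+=\int\frac{d\omega}{2\pi}TWT_0,\qquad |\varphi_i|\le\big\|W(H_+-\lambda)^{-1}|i\rangle\big\|,
$$

because $u$ decays rapidly and the resolvents of $H_+$ have exponentially decaying kernels. Complex conjugation gives the same polaron on top of $\gamma_-$.

## SIV. Self-trapping in every ground state

**Proof of Theorem 1(a).** The Proposition gives $e_0=0$, and we proceed by induction. Let $\gamma$ be a ground state at doping $\delta-1$, so that $e[\gamma]\le mn_0L^2$. We insert a polaron where $\gamma$ is nearly undisturbed.

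For a site $z\in A$, let $Q^z$ be the polaron of Eq. (S13), centered at $z$, on the background $\gamma_{\eta_z}$. Put $\tilde\gamma=\gamma+Q^z$. Then

$$
\tilde\gamma^2-\tilde\gamma=\{\gamma-\gamma_{\eta_z},Q^z\},\qquad 
e[\tilde\gamma]-e[\gamma]\le0.945m+\operatorname{Tr}(H[\gamma]-H_{\eta_z})Q^z .
$$

Both $\|\tilde\gamma^2-\tilde\gamma\|_1$ and the last trace are bounded by a constant times

$$
\epsilon_z=\sum_{|i-j|\le2}\big\|(\gamma-\gamma_{\eta_z})|i\rangle\big\|\,\big\|Q^z|j\rangle\big\| .
$$

The first factor is at most $\|(\gamma-\gamma_{\eta_i})|i\rangle\|+\mathbf 1(\eta_i\ne\eta_z)$. For a fixed displacement $d$, the number of sites $z$ with $\eta_{z+d}\ne\eta_z$ is at most $C|d|$ times the number of NN bonds with unequal signs. Equations (5) and (S13) thus bound the average of $\epsilon_z$ over $z$ by $K\sqrt{n_0}$.

Choose $z$ with $\epsilon_z\le K\sqrt{n_0}$, and round each eigenvalue of $\tilde\gamma$ to the nearer of $0$ and $1$. The resulting projector $P$ obeys

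$$
\|P-\tilde\gamma\|_1\le2\|\tilde\gamma^2-\tilde\gamma\|_1\le K\sqrt{n_0}.
$$

For small $n_0$ the two traces, both integers, are equal. Since $\mathcal E$ is Lipschitz in trace norm on operators of bounded norm,

$$
e_\delta\le e_{\delta-1}+0.945m+K\sqrt{n_0}\le e_{\delta-1}+0.95m .
$$

Now let $\gamma$ be a ground state at doping $\delta$. Stationarity under unitary rotations gives $[H[\gamma],\gamma]=0$. The form $I$ vanishes on rank-one projectors, so removing an occupied eigenvector with eigenvalue $\lambda$ lowers the energy by exactly $\lambda$ (Koopmans' argument). Hence $\lambda\le e_\delta-e_{\delta-1}\le0.95m$.

**Proof of (b).** Row $i$ of $H[\gamma]-H_{\eta_i}$ is linear in the entries $(\gamma-\gamma_{\eta_i})_{ij}$ and $(\gamma-\gamma_{\eta_j})_{jj}$ with $|i-j|\le2$. Equation (5) and $e_\delta\le m\delta$ therefore allow at most $K\delta$ defects. We decrease $n_0$ so that $Kn_0<1$.

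Suppose there were no defects. The entries of $H_+$ and $H_-$ differ by $m/2$ in modulus on every NN bond, so all rows would be close to the same $H_\eta$. Then $\|H[\gamma]-H_\eta\|\le m/100$, and $H[\gamma]$ would have only $L^2$ levels at or below $0.95m$. This contradicts (a).

**Proof of (c).** At most $K\delta$ bonds have unequal signs. On a large torus, the isoperimetric inequality confines the minority sign to at most $K\delta^2$ sites. Equation (5) then gives $\|\gamma-\gamma_\eta\|_2^2\le K_\delta$ for the majority sign, and so $\|H[\gamma]-H_\eta\|_2^2\le K_\delta$.

Write $H[\gamma]=H'+W''$, where $W''$ contains the entries of $H[\gamma]-H_\eta$ whose modulus exceeds a small $\epsilon>0$. These entries involve a set $\mathcal S$ of at most $K_\delta/\epsilon^2$ sites, and $\|H'-H_\eta\|\le9\epsilon$.

For small $\epsilon$, the operator $H'$ has no spectrum in $[-0.98m,0.98m]$. Hence $H[\gamma]$ has at most $|\mathcal S|$ levels there, and we can pick $\lambda_0\in[0.96m,0.97m]$ at distance at least $m/[C(1+|\mathcal S|)]$ from its spectrum. Put $P=\mathbf 1(H[\gamma]<\lambda_0)$, $P'=\mathbf 1(H'<\lambda_0)$, and $d=\operatorname{dist}(\cdot,\mathcal S)$.

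Express the projectors as contour integrals through $\lambda_0$. The resolvent identity, and the Combes-Thomas bound for $H'$ and $H_\eta$, give

$$
\|e^{\kappa d}(P'-\gamma_\eta)e^{-\kappa d}\|\le K\epsilon\le\tfrac12,\qquad\|e^{\kappa d}(P-P')\|\le K_\delta ,
$$

where $\epsilon$ is now fixed. For the second bound we used the integrand $(H'-z)^{-1}W''(H[\gamma]-z)^{-1}$ and the identity $e^{\kappa d}W''=W''$.

If $\varphi\in\operatorname{Ran}\gamma\cap\operatorname{Ker}\gamma_\eta$, part (a) gives $P\varphi=\varphi$. Thus $\varphi=(P-P')\varphi+(P'-\gamma_\eta)\varphi$, and

$$
\|e^{\kappa d}\varphi\|\le K_\delta+\tfrac12\|e^{\kappa d}\varphi\| .
$$

This proves Eq. (6). ∎

## SV. Energy of many added particles

Only the last bound in Theorem 2 remains to be shown. Take $W=-mM$ in Eq. (S10) and fill all levels of $h_*$ below $\mu_0=m/\sqrt2$. The doping per cell is $n=(1+o(1))\mu_0/2\pi$, and $Q_{ii}=n/2$.

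The third term of Eq. (S10) vanishes by Eq. (S1), and the fourth is $O(V_1m^2)$ per cell. The energy per cell is therefore at most

$$
\Big\langle\frac{(E-\varepsilon)^2}{2E}\Big\rangle+\big\langle\varepsilon\,\mathbf 1(\varepsilon<\mu_0)\big\rangle+o(m^2)
=\frac{m^2}{8\pi}+\frac{\mu_0^2}{4\pi}+o(m^2)=(1+o(1))\frac{m}{\sqrt2}\,n .
$$

The first average is evaluated by dominated convergence and the substitution $\varepsilon=m\sinh s$.

Decrease $n_0$ so that $n_0<n$. Form the direct sum of this metal, restricted to a square of side $\lfloor\sqrt{\delta/n}\rfloor$ cells, and of $\gamma_+$, restricted to the complement. The cut bonds cost at most $K\sqrt\delta$.

The missing charge is also at most $K\sqrt\delta$. We supply it by the replacement $\gamma\mapsto\gamma+s(1-\gamma)$ with a suitable $s\in[0,1]$. This changes $\gamma$ by at most $K\sqrt\delta$ in trace norm, and the energy by at most $K\sqrt\delta$. Lieb's principle now gives $e_\delta\le0.71m\delta+K\sqrt\delta$. ∎

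## SVI. Construction of the domain walls

**Existence.** Let $\mathcal X$ be the compact set of operators $0\le\gamma\le1$ that commute with translation by $(0,2)$ and with at least one mirror $x\mapsto2c-x$. It is invariant under Eq. (S3). Let $\gamma$ minimize $\Omega=e[\gamma]-\mu\delta$ on $\mathcal X$.

Diagonalize $\gamma$ together with its two commuting symmetries. Since $I$ vanishes on rank-one operators, $\Omega$ is affine in each occupation number separately. We can move these numbers one at a time to $0$ or $1$ without raising $\Omega$. So we may take $\gamma$ to be a projector.

The mean field $H=H[\gamma]$ has the same symmetries, so the segment from $\gamma$ to $\mathbf 1(H<\mu)$ lies in $\mathcal X$. The initial derivative of $\Omega$ along this segment is nonnegative. Thus $\gamma$ minimizes $\operatorname{Tr}(H-\mu)\gamma'$ over all $0\le\gamma'\le1$, which is Eq. (8).

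**Proof of (a).** Compare with the direct sum of $\gamma_+$ restricted to $0<x<L$, its mirror image, and $1/2$ on the two remaining columns. This state has $\Omega\le CL$. Equation (4) and $\mu\le0.49m$ give $\Omega\ge e[\gamma]/100$. Hence $e[\gamma]\le CL$ and $|\delta|\le KL$.

Dividing Eq. (5) by the number of sites in a column, we find

$$
\sum_x\big\|(\gamma-\gamma_{\eta(x)})|i_x\rangle\big\|^2+\#\{x:\eta(x)\ne\eta(x+1)\}\le K, \tag{S14}
$$

where $i_x$ is any site of column $x$. The mirror fixes $\gamma$ and exchanges $\gamma_\pm$, while $\|(\gamma_+-\gamma_-)|i\rangle\|^2=m^2\langle f^2/E^2\rangle\ge1/K$. Therefore $\eta(2c-x)=-\eta(x)$ for all but $K$ columns.

**Proof of (b).** Pass to a subsequence along which $(a,b,m)$ converge and the sign changes form clusters of bounded diameter at diverging mutual distances. Both signs occupy a diverging number of columns, so some cluster contains an odd number of sign changes. Center that cluster and extract an entrywise limit.

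The mean fields have finite range and are uniformly bounded. Hence $\chi(H)|i\rangle$ converges in norm for every continuous $\chi$, and Eq. (8) passes to the limit. By Eq. (S14) and Fatou's lemma, the limiting mean field $H^\infty$ tends to $H_+$ on one side and to $H_-$ on the other.

At fixed $k_y$, the operator $H^\infty$ differs from the direct sum of the two half-plane restrictions by a compact operator that is continuous in $k_y$. Such a perturbation leaves the spectral flow around the zone unchanged. The two half planes have opposite orientations and opposite Chern numbers, so the bulk-edge correspondence gives a flow of $\pm2$. In particular, the spectrum of $H^\infty$ covers the gap.

**Proof of (c).** The upper bound was obtained in (a). For the lower bound, take $\chi(\lambda)=\chi_0(\lambda/\mu)$, where $0\le\chi_0\le1$ is continuous, nonzero, and supported in $(\frac12,1)$. By Eq. (8), $\gamma_s=\gamma-s\chi(H)$ belongs to $\mathcal X$ for $0\le s\le1$. For a small fixed $s$,

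$$
e[\gamma_s]\le e[\gamma]-\Big(\frac{s\mu}2-Cs^2\Big)\operatorname{Tr}\chi(H)\le e[\gamma]-\frac1K\operatorname{Tr}\chi(H).
$$

One of $\gamma_s$ and $\gamma_s^c$ has nonnegative doping. Minimality therefore gives $e[\gamma]-\mu\delta\le e[\gamma_s]$, that is, $\mu\delta\ge\operatorname{Tr}\chi(H)/K$.

If $\operatorname{Tr}\chi(H)/L$ tended to zero along some sequence, invariance along $y$ would force every diagonal entry of $\chi(H)$ to zero. The limit constructed in (b) would then have $\chi(H^\infty)=0$, although its spectrum covers the gap. Hence $\delta\ge L/K$. ∎
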